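\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmarginratio=1:1,hscale=0.75]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\widetilde{V}}
\newcommand{\pd}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\slope}{|\partial\phi|}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Projection approach to an exponential thin film equation]
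{Projection approach to an exponential thin film equation:
a short proof of global existence with latent singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Gao, Liu and Lu on variational
inequality solutions and strong solutions of $u_t=\Delta e^{-\Delta u}$, in any
dimension and with $\Delta u$ a Radon measure. We take the square root of the
adatom density as a second unknown and relax its relation to $u$ to an
inequality. The admissible pairs form a closed convex subset of
$L^2\times L^2$, the energy becomes a squared norm, and the backward Euler step
becomes a projection. No truncation, compactness of measures, invariant ball or
abstract existence theorem for gradient flows is needed. We also obtain the
no-flux boundary condition, and we find the exact hypothesis, missing from the
original statement, under which $u_t$ is bounded up to the initial time.
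\end{abstract}

\keywords{Crystal surface, exponential nonlinearity, latent singularity,
convex projection, strong solution}
\subjclass[2020]{35K65, 35R06, 49J40}

\maketitle

\section{Introduction}

\subsection{Background}
A crystal surface of height $u$ relaxes through the diffusion of adatoms. With
constant mobility and in suitable units, their density $\rho$ moves the surface
according to $u_t=\Delta\rho$. For a quadratic surface energy the Gibbs--Thomson
relation reads $\rho=e^{-\Delta u}$; see \cite{KDM,MW} for derivations. On a
smooth bounded domain $\om\subset\R^d$ with outer normal $\nu$ this leads to
\begin{equation}\label{maineq}
\left\{
\begin{array}{cl}
u_t=\Delta e^{-\Delta u}&\text{in }\om\times(0,T),\\
\nabla u\cdot\nu=\nabla e^{-\Delta u}\cdot\nu=0&\text{on }\pd\om\times(0,T),\\
u(\cdot,0)=u^0&\text{in }\om.
\end{array}\right.
\end{equation}

Liu and Xu \cite{LX} solved \eqref{maineq} by regularization and found that one
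must allow $\Delta u$ a positive singular part. Gao, Liu and Lu \cite{GLL} named
this part the latent singularity. They constructed a variational inequality
solution for $L^2$ data \cite[Theorem 13]{GLL} and showed that it is a strong
solution for better data \cite[Corollary 14 and Theorem 17]{GLL}. Solutions
without singularity are known for small data; see \cite{GM,LS}, and \cite{PX}
for a variant with lower order terms.

We reprove the results of \cite{GLL} in Theorem \ref{thm:evi}, Corollary
\ref{cor:reg} and Theorem \ref{thm:strong}. The original statements need
attention at two points.
\begin{enumerate}[(a)]
\item In \cite{GLL} the bounds on $u_t=\Delta\rho$ up to $t=0$ are asserted for
all data of finite energy $\phi(u^0)$, while their proof uses that the slope
$\slope(u^0)$ is finite. We show that this condition is necessary and
sufficient, and that finite energy does not imply it (Example \ref{ex:slope}).
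The equation itself, and the same bounds from any positive time on, are proved
for all $L^2$ data.
\item In \cite{GLL} the measures are said to live on $\om$, but weak-$*$ limits
are tested with functions that do not vanish on $\pd\om$. We therefore take
measures on $\bom$, and we do not claim that $\pd\om$ carries no mass. If
boundary mass is forbidden, \cite[Theorem 13]{GLL} is false (Example
\ref{ex:boundary}).
\end{enumerate}

\subsection{Formal observations}
Problem \eqref{maineq} is formally the $L^2$ gradient flow of
$\int_\om e^{-\Delta u}\ud x$. This energy controls $\Delta u$ only in $L^1$,
where bounded sequences may concentrate. In terms of $s=\sqrt\rho$, however, the
energy is $\|s\|_{L^2}^2$, and the Gibbs--Thomson relation is
$\Delta u+2\log s=0$. This equation is not a convex constraint, but
\begin{equation}\label{relax}
\Delta u+2\log s\ge0
\end{equation}
is one, because the logarithm is concave. Minimizing $\|s\|_{L^2}$ under
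\eqref{relax} restores the equality for smooth $u$.

For rough $u$, the inequality \eqref{relax} produces the latent singularity by
itself. A nonnegative distribution is a measure, so $\Delta u$ is a measure with
nonnegative singular part. The smallest admissible $s$ then depends only on the
absolutely continuous part of $\Delta u$.

\subsection{Overview of the method and related work}
The central step in \cite{GLL} is the lower semicontinuity of the energy. It is
proved there by following the Lebesgue decomposition along a weak-$*$ convergent
sequence of measures, with three truncation lemmas and a distinction of cases
\cite[Proposition 5 and Lemmas 6--8]{GLL}. An indicator functional supplies the
compactness and is removed afterwards. The flow is then taken from the metric
theory \cite[Theorem 4.0.4]{AGS}. The later paper \cite{Gao}, on a related
model, quotes the same proposition.

Here this analysis is replaced by Lemma \ref{lem:K}, which makes \eqref{relax}
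rigorous with Fatou's lemma and the Riesz representation theorem. No sequence of
measures occurs in the proof. Apart from basic real and Hilbert space analysis,
the proofs of the two theorems use only the solvability of the linear Neumann
problem.

The other ideas are known. Relaxing an equality to a convex inequality is a
standard device in optimization, and the monotonicity of $e^{-x}$ that makes it
exact is also exploited in \cite{GLL}. The general theory of convex functionals
of measures, which we do not use, goes back to \cite{GS,DT}. Once the energy is
convex and lower semicontinuous, one could quote the Hilbert space theory of
Brezis \cite{Brezis}, as \cite{GLL} remarks. We include a direct construction
instead, which yields all the estimates in about a page. It combines the error
computation of Nochetto, Savar\'e and Verdi \cite{NSV} with Brezis's
regularizing estimate. The variation in Lemma \ref{lem:sub} is that of
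\cite{GLL}, with test functions that reach the boundary. This change gives the
no-flux condition and the $H^2$ bound for $\rho$, which remain formal in
\cite{GLL}. The finite slope hypothesis is classical, and is imposed for a
related equation in \cite{GKLLM}.

Section \ref{sec2} treats the energy and constructs the variational inequality
solution. Section \ref{sec3} deduces the strong solution. Its last subsection
discusses the hypotheses and is not needed for the proofs.

\section{Projection approach and variational inequality solution}\label{sec2}

\subsection{Preliminaries}
Let $\|\cdot\|$ and $\ip\cdot\cdot$ be the norm and scalar product of
$L^2(\om)$, and put
\[
H:=\Big\{u\in L^2(\om):\int_\om u\ud x=0\Big\},\quad
H^2_\nu:=\{w\in H^2(\om):\nabla w\cdot\nu=0\},\quad
\T:=H^2_\nu\cap C^\infty(\bom).
\]
The algebra $\T$ contains the constants and separates the points of $\bom$. By
the Stone--Weierstrass theorem it is dense in $C(\bom)$, and so $\T\cap H$ is
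dense in $H$.

Let $\M$ be the space of finite signed Radon measures on $\bom$. We write the
Lebesgue decomposition as $\mu=\mu_\|\ud x+\mu_\bot$. Fix $d<p<\infty$ and
$q=p/(p-1)$. Following \cite{GLL}, let $\V$ consist of those
$u\in H\cap W^{1,q}(\om)$ for which some $\mu\in\M$ satisfies
\begin{equation}\label{weakN}
-\int_\om\nabla u\cdot\nabla\varphi\ud x=\int_{\bom}\varphi\ud\mu
\qquad\text{for all }\varphi\in W^{1,p}(\om).
\end{equation}
Set $\Delta u:=\mu$ and $\|u\|_{\V}:=\|u\|+\|\Delta u\|_{\M}$. With
$\rho_u:=e^{-(\Delta u)_\|}$, the energy of \cite{GLL} on $H$ is
\[
\phi(u):=\begin{cases}
\int_\om\rho_u\ud x&\text{if $u\in\V$ and }(\Delta u)_\bot\ge0,\\
+\infty&\text{otherwise.}
\end{cases}
\]
The sign condition says that $(\Delta u)^-$ is absolutely continuous. Let
$D(\phi):=\{\phi<\infty\}$. Since $\Delta u$ has total mass zero, and
$e^{-x}\ge\max\{x^-,1-x\}$, every $u\in D(\phi)$ satisfies
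\begin{equation}\label{mass}
\|\Delta u\|_{\M}=2\int_\om\big((\Delta u)_\|\big)^-\ud x\le2\phi(u),
\qquad \phi(u)\ge|\om|+(\Delta u)_\bot(\bom).
\end{equation}
The second inequality is strict unless $(\Delta u)_\|=0$, so $0$ is the only
minimizer of $\phi$.

We recall the linear theory. For a datum $f$ of mean zero, the problem
$\Delta w=f$, $\nabla w\cdot\nu=0$ has a solution
\begin{itemize}
\item in $\T$, if $f\in C^\infty(\bom)$;
\item in $H^2_\nu$, with $\|w\|_{H^2}\le C\|f\|$, if $f\in L^2(\om)$;
\item in $W^{1,q}(\om)$, in the sense of \eqref{weakN}, if
$f\in\M\subset W^{1,p}(\om)'$.
\end{itemize}
See \cite[Chapter 5, \S7]{Taylor} for the first two facts and \cite{Simader} for
the third; for $d=1$ they follow by integration. Suppose now that
$u\in L^1(\om)$ and
\begin{equation}\label{veryweak}
\int_\om u\,\Delta\zeta\ud x=\int_{\bom}\zeta\ud f
\qquad\text{for all }\zeta\in\T.
\end{equation}
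Then $f$ has mean zero, and $u-w$ is orthogonal to $\Delta\T$, that is, to all
smooth functions of mean zero. Hence $u-w$ is constant. This and Green's formula
give:
\begin{enumerate}
\item[(N1)] for $u\in H$ and $f\in\M$, \eqref{veryweak} holds if and only if
$u\in\V$ and $\Delta u=f$;
\item[(N2)] if \eqref{veryweak} holds with $f\in L^2(\om)$, then $u\in H^2_\nu$,
$\Delta u=f$ and $\|u\|_{H^2}\le C(\|f\|+\|u\|_{L^1})$.
\end{enumerate}

\subsection{Convexity and lower semicontinuity of the energy}
With the convention $\log s=-\infty$ for $s\le0$, define
\[
K:=\Big\{(u,s)\in H\times L^2(\om):\
\int_\om(u\,\Delta\zeta+2\zeta\log s)\ud x\ge0
\ \text{ for all $\zeta\in\T$ with }\min_{\bom}\zeta>0\Big\}.
\]
The integral exists in $[-\infty,\infty)$ because $\log s\le s$. Note that
$(0,1)\in K$.

\begin{lem}\label{lem:K}
The set $K$ is closed and convex, and, with $\min\emptyset=+\infty$,
\begin{equation}\label{min}
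\phi(u)=\min\{\|s\|^2:(u,s)\in K\}\qquad\text{for all }u\in H.
\end{equation}
\end{lem}

\begin{proof}
The condition imposed by one $\zeta$ can be written as
\[
2\int_\om\zeta\,(s-\log s)\ud x\le\int_\om(u\,\Delta\zeta+2\zeta s)\ud x .
\]
The right side is linear and continuous in $(u,s)$. The left side is convex, and
it is lower semicontinuous by Fatou's lemma, as $s-\log s\ge0$. So $K$ is closed
and convex.

If $\phi(u)<\infty$, take $s=\sqrt{\rho_u}$. The integral defining $K$ equals
$\int\zeta\ud(\Delta u)_\bot\ge0$, so $(u,s)\in K$ and $\|s\|^2=\phi(u)$.

Conversely, let $(u,s)\in K$. The choice $\zeta=1$ shows that
$\log s\in L^1(\om)$, so the integral defining $K$ is a linear functional $L$ on
$\T$. From $L(c\pm\zeta)\ge0$ for $c>\|\zeta\|_\infty$ we get
$|L(\zeta)|\le L(1)\|\zeta\|_\infty$. Thus $L$ extends to a positive functional
on $C(\bom)$, that is, to a measure $\lambda\ge0$. By (N1), $u\in\V$ and
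$\Delta u=\lambda-2\log s\ud x$. Therefore
\[
(\Delta u)_\bot=\lambda_\bot\ge0,\qquad \rho_u=s^2e^{-\lambda_\|}\le s^2,
\]
and $\phi(u)\le\|s\|^2$.
\end{proof}

\begin{cor}\label{cor:lsc}
The functional $\phi$ is convex and lower semicontinuous on $H$.
\end{cor}

\begin{proof}
Convexity is immediate from \eqref{min}. Let $u_n\to u$ and
$\phi(u_n)\to c<\infty$. The minimizers $s_n$ in \eqref{min} have a weak limit
point $s$ in $L^2(\om)$. Closed convex sets are weakly closed, so $(u,s)\in K$
and $\phi(u)\le\|s\|^2\le c$.
\end{proof}

\subsection{Subgradients and the Euler scheme}
As usual, $\xi\in H$ belongs to $\pd\phi(u)$ if $u\in D(\phi)$ and
$\phi(v)\ge\phi(u)+\ip\xi{v-u}$ for all $v\in H$. Put
\[
\slope(u):=\inf\{\|\xi\|:\xi\in\pd\phi(u)\}\in[0,+\infty].
\]
This is the same quantity as the local and the global slope in \cite{GLL}; see
\cite[Proposition 1.4.4]{AGS}. It is lower semicontinuous. Indeed, if
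$u_n\to u$ and $\pd\phi(u_n)\ni\xi_n\rightharpoonup\xi$, then
$\xi\in\pd\phi(u)$ by Corollary \ref{cor:lsc}.

\begin{lem}\label{lem:sub}
If $\slope(u)<\infty$, then $\rho_u\in H^2_\nu$ and
$\pd\phi(u)=\{-\Delta\rho_u\}$. Moreover
$\|\rho_u\|_{H^2}\le C(\slope(u)+\phi(u))$.
\end{lem}

\begin{proof}
Let $\xi\in\pd\phi(u)$ and $\zeta\in\T\cap H$. The function
\[
\eps\longmapsto\phi(u+\eps\zeta)-\eps\ip\xi\zeta
=\int_\om\rho_u\,e^{-\eps\Delta\zeta}\ud x-\eps\ip\xi\zeta
\]
is minimal at $\eps=0$. It is smooth, since $\rho_u\in L^1(\om)$ and
$\Delta\zeta$ is bounded. Hence
$\int_\om\rho_u\Delta\zeta\ud x=-\ip\xi\zeta$. This holds for constant $\zeta$
too, and (N2) applies.
\end{proof}

The backward Euler step of size $\tau>0$ from $x\in H$ is
\[
\J_\tau x:=\operatorname*{argmin}_{v\in H}
\Big\{\phi(v)+\frac1{2\tau}\|v-x\|^2\Big\}.
\]
By \eqref{min}, this is the first component of the projection of $(x,0)$ onto
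$K$ in the Hilbert norm $(\|v\|^2+2\tau\|s\|^2)^{1/2}$. So $\J_\tau$ is well
defined and $1$-Lipschitz. Comparing $\J_\tau x$ with
$(1-\eps)\J_\tau x+\eps v$ and letting $\eps\downarrow0$ gives
\begin{equation}\label{EL}
(x-\J_\tau x)/\tau\in\pd\phi(\J_\tau x).
\end{equation}
In particular the points of finite slope are dense in $H$, because
$\|\J_\tau x-x\|^2\le2\tau\phi(x)$ and $\T\cap H\subset D(\phi)$.

\subsection{Existence of the variational inequality solution}

\begin{defn}
A \emph{variational inequality solution} of \eqref{maineq} is a curve
$u\in C([0,\infty);H)$, locally absolutely continuous on $(0,\infty)$, such that
$u(0)=u^0$ and
\begin{equation}\label{evi}
\frac12\ddt\|u(t)-v\|^2\le\phi(v)-\phi(u(t))
\qquad\text{for a.e. $t>0$ and all }v\in D(\phi).
\end{equation}
\end{defn}

Inequality \eqref{evi} means that $-u_t\in\pd\phi(u)$. For curves of this
regularity it is equivalent to
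\begin{equation}\label{ievi}
\frac12\|u(b)-v\|^2-\frac12\|u(a)-v\|^2+\int_a^b\phi(u(t))\ud t\le(b-a)\phi(v)
\end{equation}
for all $0<a<b$ and $v\in D(\phi)$. To recover \eqref{evi} at a point $a$ where
$u$ is differentiable, divide by $b-a$, let $b\downarrow a$ and use Corollary
\ref{cor:lsc}. By the same corollary and Fatou's lemma, \eqref{ievi} passes to
uniform limits.

\begin{thm}\label{thm:evi}
For every $u^0\in H$ there is exactly one variational inequality solution $u$.
It has the following properties.
\begin{enumerate}[(i)]
\item For $t>0$ and $\tau=t/n$, we have $\J_\tau^nu^0\to u(t)$ as $n\to\infty$,
and
\[
\|u(t)-\J_\tau^nu^0\|\le\frac\tau{\sqrt2}\,\slope(u^0).
\]
\item Two solutions satisfy $\|u(t)-\tilde u(t)\|\le\|u^0-\tilde u^0\|$.
\item The functions $\phi(u(t))$ and $\slope(u(t))$ are nonincreasing on
$[0,\infty)$ and finite for $t>0$. Both $u$ and $\phi(u)$ are locally Lipschitz
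on $(0,\infty)$, and
\begin{equation}\label{energy}
-\ddt\phi(u(t))=\|u_t(t)\|^2=\slope^2(u(t))\qquad\text{for a.e. }t>0.
\end{equation}
In particular $u$ is a curve of maximal slope.
\item For $t>0$ and $v\in H$,
\[
\phi(u(t))\le\phi(v)+\frac{\|u^0-v\|^2}{2t},\qquad
\slope^2(u(t))\le\slope^2(v)+\frac{\|u^0-v\|^2}{t^2}.
\]
\item The norm $\|u(t)\|$ is nonincreasing, $\slope(u(t))\le\|u^0\|/t$, and
$\phi(u(t))-\min\phi\le\|u^0\|^2/(2t)$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1. Comparison.} Suppose that $u_1,u_2$ satisfy \eqref{evi} with
integrable errors $r_1(t),r_2(t)$ added on the right, that is,
$\ip{\pd_tu_i}{u_i-v}\le\phi(v)-\phi(u_i)+r_i$. Test each inequality with the
value of the other curve, add and integrate:
\begin{equation}\label{compare}
\|u_1(t)-u_2(t)\|^2\le\|u_1(0)-u_2(0)\|^2+2\int_0^t(r_1+r_2).
\end{equation}
With $r_1=r_2=0$ this proves (ii) and uniqueness.

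\smallskip
\emph{Step 2. Existence for data of finite slope.} Let
$\pd\phi(u^0)=\{\xi_0\}$. Put $x_k:=\J_\tau^ku^0$ and, for $k\ge1$,
$\xi_k:=(x_{k-1}-x_k)/\tau$. By \eqref{EL}, $\xi_k\in\pd\phi(x_k)$, so
\begin{equation}\label{discrete}
\tau\|\xi_k\|^2\le\phi(x_{k-1})-\phi(x_k)\le\tau\ip{\xi_{k-1}}{\xi_k}
\le\frac\tau2\big(\|\xi_{k-1}\|^2+\|\xi_k\|^2\big).
\end{equation}
Thus $\|\xi_k\|$ is nonincreasing. For $t=k\tau-\theta$ with
$0\le\theta\le\tau$, let $U_\tau(t):=x_k+\theta\xi_k$. This piecewise affine
curve is $\|\xi_0\|$-Lipschitz. The subgradient inequality at $x_k$ gives the
first line below, and convexity with \eqref{discrete} gives the second:
\begin{align*}
\ip{\pd_tU_\tau}{U_\tau-v}&\le\phi(v)-\phi(x_k)-\theta\|\xi_k\|^2,\\
\phi(U_\tau)&\le\phi(x_k)+\frac\theta2\big(\|\xi_{k-1}\|^2+\|\xi_k\|^2\big).
\end{align*}
Their sum says that $U_\tau$ satisfies \eqref{evi} with the error
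\[
r_\tau(t)=\frac\theta2\big(\|\xi_{k-1}\|^2-\|\xi_k\|^2\big)\ge0,
\qquad\text{where}\quad\int_0^\infty r_\tau\ud t\le\frac{\tau^2}4\|\xi_0\|^2 .
\]
By \eqref{compare},
$\|U_\tau(t)-U_\sigma(t)\|^2\le\frac12(\tau^2+\sigma^2)\|\xi_0\|^2$. Hence
$U_\tau$ converges uniformly to a $\|\xi_0\|$-Lipschitz curve $u$. It satisfies
\eqref{ievi}, so it is the solution. Letting $\sigma\to0$ gives (i). Since
$\slope(x_k)\le\|\xi_0\|$, lower semicontinuity gives
$\slope(u(t))\le\slope(u^0)$. Restarting at a later time and using uniqueness,
we see that $\slope(u(t))$ is nonincreasing.

\smallskip
\emph{Step 3. Estimates for data of finite slope.} The slope is bounded along
the Lipschitz curve $u$, so $\phi(u)$ is Lipschitz. For a.e.\ $t$ we have
$-u_t(t)\in\pd\phi(u(t))$, and therefore
$h\mapsto\phi(u(t+h))+\ip{u_t(t)}{u(t+h)}$ is minimal at $h=0$. Differentiation
gives the first equality in \eqref{energy}. The second holds because
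$\pd\phi$ is single-valued (Lemma \ref{lem:sub}). This proves (iii).

For $v\in D(\phi)$, \eqref{evi} and \eqref{energy} yield
\[
\ddt\Big[2t\big(\phi(u)-\phi(v)\big)+\|u-v\|^2\Big]\le-2t\,\slope^2(u).
\]
We integrate and use the monotonicity of the slope:
\begin{equation}\label{smooth}
t^2\slope^2(u(t))+2t\big(\phi(u(t))-\phi(v)\big)+\|u(t)-v\|^2\le\|u^0-v\|^2 .
\end{equation}

\smallskip
\emph{Step 4. General data.} Choose $u^0_j\to u^0$ of finite slope. By (ii) the
solutions $u_j$ converge uniformly to a curve $u$, which inherits \eqref{ievi}
and, by lower semicontinuity, \eqref{smooth}. Taking $v=0$ in \eqref{smooth}
gives $\|\pd_tu_j(t)\|\le\|u_j^0\|/t$. So $u$ is locally Lipschitz on
$(0,\infty)$ and is the solution. The convergence in (i) carries over because
the maps $\J_\tau^n$ are $1$-Lipschitz, and the error bound is trivial if
$\slope(u^0)=\infty$.

The first inequality in (iv) is contained in \eqref{smooth}. For $v$ of finite
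slope, the second follows from \eqref{smooth} and
\begin{equation}\label{young}
2t\big(\phi(v)-\phi(u(t))\big)\le2t\,\slope(v)\,\|u(t)-v\|
\le t^2\slope^2(v)+\|u(t)-v\|^2 .
\end{equation}
We get (v) from (iv) with $v=0$ and from (ii) with $\tilde u\equiv0$. In
particular $u(t)$ has finite slope for $t>0$, so Steps 2 and 3 apply from any
positive time. Together with $\phi(u(t))\le\phi(u^0)$, which is (iv) with
$v=u^0$, this proves (iii).
\end{proof}

\begin{remark}
In \cite{GLL} the theorem is phrased for $\phi+\psi$, where $\psi$ vanishes on
$\{v\in\V:\|\Delta v\|_\M\le2\phi(u^0)+1\}$ and is $+\infty$ elsewhere. That
version follows. If $\phi(u^0)=\infty$, then $\phi+\psi=\phi$. Otherwise
\eqref{mass} and the decay of $\phi$ show that $\psi$ vanishes at every $u(t)$
and every $\J_\tau^ku^0$. So the two Euler schemes coincide, and $u$ satisfies
\eqref{evi} for $\phi+\psi$. Step 1 gives uniqueness for that inequality too.
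Finally $|\pd(\phi+\psi)|(u(t))\le\slope(u(t))$, and \eqref{young} remains true
with $|\pd(\phi+\psi)|(v)$ in place of $\slope(v)$. Hence (iv) and (v) hold for
$\phi+\psi$.
\end{remark}

\section{Strong solution}\label{sec3}
Fix $T>0$ and $u^0\in H$, and let $u$ be the solution from Theorem
\ref{thm:evi}.

\subsection{Regularity of the variational inequality solution}
In $L^\infty(0,T;\V)$, measurability of $t\mapsto\Delta u(t)$ is understood in
the weak-$*$ sense. By \eqref{veryweak} it is automatic for curves that are
continuous in $H$ and bounded in $\V$.

\begin{cor}\label{cor:reg}
If $\phi(u^0)<\infty$, then $(\Delta u(t))^-$ is absolutely continuous for all
$t\ge0$, and
\[
u\in L^\infty(0,T;\V)\cap C([0,T];H),\qquad u_t\in L^2(0,T;H).
\]
For every $u^0\in H$ we have, in $[0,+\infty]$,
\begin{equation}\label{sharp}
\|u_t\|_{L^\infty(0,T;H)}=\lim_{t\downarrow0}\slope(u(t))=\slope(u^0).
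\end{equation}
\end{cor}

\begin{proof}
The first part follows from $\phi(u(t))\le\phi(u^0)$, \eqref{mass} and
\eqref{energy}. The function $\slope(u(t))$ is nonincreasing and lower
semicontinuous on $[0,\infty)$, and it equals $\|u_t(t)\|$ a.e. This gives
\eqref{sharp}.
\end{proof}

\subsection{Existence of the strong solution}
We use the notion of \cite[Definition 15]{GLL}.

\begin{defn}
A \emph{strong solution} of \eqref{maineq} is a function
$u\in L^\infty(0,T;\V)\cap C([0,T];H)$ with $u(0)=u^0$ and
$u_t\in L^\infty(0,T;H)$, such that
\begin{equation}\label{pde}
u_t=\Delta e^{-(\Delta u)_\|}\qquad\text{a.e. in }\om\times(0,T).
\end{equation}
\end{defn}

Write $\rho(t):=\rho_{u(t)}$ and $E(v):=\frac12\int_\om(\Delta\rho_v)^2\ud x$.

\begin{thm}\label{thm:strong}
For every $u^0\in H$, the variational inequality solution satisfies
\eqref{pde}. For all $t>0$ we have $\rho(t)\in H^2_\nu$ and
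\[
\phi(u(t))=\int_\om e^{-(\Delta u(t))_\|}\ud x\le\phi(u^0),
\]
and $E(u(t))$ is finite and nonincreasing on $(0,\infty)$. Moreover:
\begin{enumerate}[(i)]
\item If $\slope(u^0)<\infty$, then $u$ is a strong solution,
$\rho\in L^\infty(0,T;H^2(\om))$, $\Delta\rho\in L^\infty(0,T;H)$, and
\[
E(u(t))\le E(u^0)\qquad\text{for all }t\ge0.
\]
\item If $\slope(u^0)=\infty$, then $E(u(t))\to\infty$ as $t\downarrow0$, and
$u_t=\Delta\rho\notin L^\infty(0,T;H)$.
\end{enumerate}
\end{thm}

\begin{proof}
The slope at $u(t)$ is finite for every $t>0$, and in case (i) also for $t=0$.
At these times Lemma \ref{lem:sub} gives $\rho(t)\in H^2_\nu$ and
\[
\pd\phi(u(t))=\{-\Delta\rho(t)\},\qquad E(u(t))=\tfrac12\slope^2(u(t)),
\]
together with $\|\rho(t)\|_{H^2}\le C(\slope(u(t))+\phi(u(t)))$. Since
$-u_t\in\pd\phi(u)$ for a.e.\ $t$, we obtain \eqref{pde}. Here $\rho$ is
measurable with values in $H^2(\om)$, because it depends linearly and
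continuously on $\Delta\rho=u_t$ and $\int_\om\rho\ud x=\phi(u)$. The remaining
claims follow from Theorem \ref{thm:evi}(iii) and Corollary \ref{cor:reg}.
\end{proof}

\subsection{Discussion of the hypotheses}
We first make the condition in Theorem \ref{thm:strong}(i) explicit. Formally,
\eqref{compl} below says that the adatom density vanishes on the latent
singularity.

\begin{prop}\label{prop:data}
Let $v\in D(\phi)$ and $\rho=\rho_v$. Then $\slope(v)<\infty$ if and only if
$\rho\in H^2_\nu$ and
\begin{equation}\label{compl}
\int_\om(v\,\Delta\rho+\rho\log\rho)\ud x\le0 .
\end{equation}
In particular, every $v\in H\cap H^2_\nu$ with $e^{-\Delta v}\in H^2_\nu$ has
finite slope.
\end{prop}

\begin{proof}
If the slope is finite, Lemma \ref{lem:sub} gives $\rho\in H^2_\nu$ and
\[
\int_\om\rho^{1-\eps}\ud x=\phi((1-\eps)v)
\ge\int_\om\rho\ud x+\eps\ip{\Delta\rho}{v}\qquad(0<\eps<1/2).
\]
Differentiating at $\eps=0$, with majorant $C(1+\rho^2)$, we get \eqref{compl}.

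Conversely, $e^{-y}\ge z-z\log z-zy$ for $y\in\R$ and $z\ge0$. For
$w\in D(\phi)$ and $0\le\zeta\in\T$, the sign of $(\Delta w)_\bot$ therefore
gives
\[
\phi(w)\ge\int_\om(\zeta-\zeta\log\zeta-w\,\Delta\zeta)\ud x .
\]
The Neumann heat semigroup approximates $\rho$ in $H^2(\om)$ by such $\zeta$,
and $|z\log z|\le1+z^2$. So we may take $\zeta=\rho$, and \eqref{compl} yields
$\phi(w)\ge\phi(v)-\ip{\Delta\rho}{w-v}$. The last assertion follows from
Green's formula.
\end{proof}

Two examples on $\om=(-1,1)$ justify points (a) and (b) of the introduction.

\begin{example}[Finite energy does not bound $u_t$]\label{ex:slope}
Let $u^0=|x|-\frac12x^2-\frac13$. Then $u^0\in\V$ and
$\Delta u^0=2\delta_0-\mathrm{d}x$. So $\rho_{u^0}\equiv e$, $\phi(u^0)=2e$ and
$E(u^0)=0$. By Lemma \ref{lem:sub} the only possible subgradient at $u^0$ is
$0$, and this is excluded because $\phi(0)=2<\phi(u^0)$. Theorem
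\ref{thm:strong}(ii) shows that both $u_t\in L^\infty(0,T;H)$ and
$E(u(t))\le E(u^0)$ fail.
\end{example}

\begin{example}[Boundary mass must be allowed]\label{ex:boundary}
Put
\[
a(t)=\frac1{24t+1/16},\qquad \rho=a(t)(1-x^2)^2,\qquad
m(t)=\frac12\int_{-1}^1\log\rho\ud x=\log(16a(t))-4 .
\]
Then $m>0$ on some interval $[0,t_*)$. For these times define $u(t)\in\V$ by
\[
\Delta u(t)=m(t)(\delta_{-1}+\delta_1)-\log\rho\ud x .
\]
As $a'=-24a^2$, we have $\Delta u_t=24a\,(\mathrm{d}x-\delta_{-1}-\delta_1)$. This
is also the Laplacian, in the sense of \eqref{weakN}, of
$\rho_{xx}=a(12x^2-4)\in H$. Hence $u_t=\rho_{xx}$. Since $\rho\in\T$ vanishes
at $\pm1$, \eqref{compl} holds with equality. Thus $-u_t\in\pd\phi(u)$, and by
\eqref{compare} $u$ is the variational inequality solution from $u(0)$ on
$[0,t_*)$.

Let $\phi_0(v):=\phi(v)$ if $\Delta v$ has no mass at $\pm1$, and
$\phi_0(v):=+\infty$ otherwise. By moving boundary atoms slightly inwards, we can
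approximate any $v\in D(\phi)$ in $H$ by elements of $D(\phi_0)$ with the same
energy. So a solution of \eqref{evi} for $\phi_0$ also solves \eqref{evi} for
$\phi$. If it started at $u(0)$, it would equal $u$ on $[0,t_*)$. This is
impossible, since $\phi_0(u(t))=+\infty$ there. Hence, with measures on the open
interval, the datum $u(0)\in H$ has no variational inequality solution.
\end{example}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in
metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser,
Basel, 2008.

\bibitem{Brezis} H. Brezis, \emph{Op\'erateurs maximaux monotones et
semi-groupes de contractions dans les espaces de Hilbert}, North-Holland,
Amsterdam, 1973.

\bibitem{DT} F. Demengel and R. Temam, Convex functions of a measure and
applications, \emph{Indiana Univ. Math. J.} 33 (1984), 673--709.

\bibitem{Gao} Y. Gao, Global strong solution with BV derivatives to singular
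solid-on-solid model with exponential nonlinearity, arXiv:1902.07174.

\bibitem{GKLLM} Y. Gao, A. E. Katsevich, J.-G. Liu, J. Lu and J. L. Marzuola,
Analysis of a fourth order exponential PDE arising from a crystal surface jump
process with Metropolis-type transition rates, arXiv:2003.07236.

\bibitem{GLL} Y. Gao, J.-G. Liu and X. Y. Lu, Gradient flow approach to an
exponential thin film equation: global existence and latent singularity,
\emph{ESAIM Control Optim. Calc. Var.} 25 (2019), article 49. Statement numbers
refer to arXiv:1710.06995.

\bibitem{GS} C. Goffman and J. Serrin, Sublinear functions of measures and
variational integrals, \emph{Duke Math. J.} 31 (1964), 159--178.

\bibitem{GM} R. Granero-Belinch\'on and M. Magliocca, Global existence and decay
to equilibrium for some crystal surface models, arXiv:1804.09645.

\bibitem{KDM} J. Krug, H. T. Dobbs and S. Majaniemi, Adatom mobility for the
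solid-on-solid model, \emph{Z. Phys. B} 97 (1995), 281--291.

\bibitem{LS} J.-G. Liu and R. M. Strain, Global stability for solutions to the
exponential PDE describing epitaxial growth, arXiv:1805.02246.

\bibitem{LX} J.-G. Liu and X. Xu, Existence theorems for a multidimensional
crystal surface model, \emph{SIAM J. Math. Anal.} 48 (2016), 3667--3687.

\bibitem{MW} J. L. Marzuola and J. Weare, Relaxation of a family of broken-bond
crystal-surface models, \emph{Phys. Rev. E} 88 (2013), 032403.

\bibitem{NSV} R. H. Nochetto, G. Savar\'e and C. Verdi, A posteriori error
estimates for variable time-step discretizations of nonlinear evolution
equations, \emph{Comm. Pure Appl. Math.} 53 (2000), 525--589.

\bibitem{PX} B. C. Price and X. Xu, Strong solutions to a fourth order
exponential PDE describing epitaxial growth, arXiv:2106.14939.

\bibitem{Simader} C. G. Simader, The weak Dirichlet and Neumann problem for the
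Laplacian in $L^q$ for bounded and exterior domains. Applications, in
\emph{Nonlinear Analysis, Function Spaces and Applications}, Vol.~4,
Teubner-Texte Math. 119, Teubner, Leipzig, 1990, 180--223.

\bibitem{Taylor} M. E. Taylor, \emph{Partial differential equations I. Basic
theory}, 2nd ed., Springer, New York, 2011.

\end{thebibliography}

\end{document}
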